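\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title[Monge-Amp\`ere type equations without a cost]{Global regularity for
Monge-Amp\`ere type equations without a generating cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global $W^{2,p}$ and $C^{2,\alpha}$ estimates for the Dirichlet problem for
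$\det[D^2u-A(x,u,Du)]=f$, with $f$ continuous and H\"older continuous respectively.
The matrix $A$ satisfies the weak Ma-Trudinger-Wang condition and the usual barrier
condition, but need not come from a cost or a generating function. Convexity of the
domain may be replaced by a subsolution. If only $\lambda\le f\le\Lambda$, we obtain
a global $C^{1,\gamma}$ estimate for every $\gamma<\lambda/\Lambda$.
\end{abstract}
\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{eq:problem}
\begin{split}
\det[D^2u-A(x,u,Du)]&=f\quad\text{in }\Omega,\\
u&=\varphi\quad\text{on }\partial\Omega,
\end{split}
\end{equation}
for solutions that are elliptic, meaning that $W:=D^2u-A(x,u,Du)$ is positive definite.
Equations of this form occur in optimal transportation, geometric optics and conformal
geometry. Their regularity theory rests on the condition of Ma, Trudinger and Wang
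\cite{MTW}, in its strong form A3s or its weak form A3w \cite{TW09}.

For $A=0$, the global $C^{2,\alpha}$ estimate is due to Trudinger and Wang \cite{TW08}
and Savin \cite{Sa1}, and the global $W^{2,p}$ estimate to Savin \cite{Sa2}.
For a general matrix satisfying A3w, Jiang, Trudinger and Yang \cite{JTY} bounded the
Hessian in the presence of a subsolution, by differentiating the equation twice.
The known results for rougher $f$ require $A$ to be generated by a cost or a generating
function. Under A3s there are interior estimates \cite{LTW,Ra} and boundary estimates
\cite{HJL}. The work closest to ours is that of Jiang, Liu, Lu and Sun \cite{JLLS}.
They proved global $W^{2,p}$ and $C^{2,\alpha}$ estimates under A3w when $A=A(x,p)$ is
generated by a smooth cost $c$ and $\Omega$ is uniformly $c$-convex. Their interior
argument builds on work of Li, Wang and Wang on the second boundary value problem;
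see \cite[Section 1]{JLLS}.

These proofs use cost supports, the convexity of their sections, and the transport map.
A general matrix provides none of these. The system $D^2m=A(x,m,Dm)$ satisfied by a
support may have no solution at all, as when $A=A(x)$ is not a Hessian.
Here we remove the cost from the theory, and work with the solution along short chords.

\subsection{The a priori class}

Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded $C^3$ domain, and let
$\varphi\in C^3(\Ob)$. Let $A(x,z,p)$ be a symmetric matrix of class $C^2$ on an open
set $\cU\subset\R^n\times\R\times\R^n$. We write $R[\xi,\eta]=R\xi\cdot\eta$,
$R[\xi]=R[\xi,\xi]$ and $A_p\cdot q=\sum_kq_kA_{p_k}$. Unless other arguments are
shown, $A$ and $A_p$ are evaluated at $(x,u,Du)$. On $\partial\Omega$, let $\nu$ be the
inner unit normal and $\mathrm{II}$ the second fundamental form, positive for a ball,
and put $\cK=\mathrm{II}+A_p\cdot\nu$.

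We consider elliptic solutions $u\in C^2(\Ob)$ with $0<\lambda\le f\le\Lambda$, under
the following conditions with fixed $M,\delta_0>0$.
\begin{enumerate}
\item[(H1)] \textbf{A3w.} At the points of $\cU$ with $x\in\Ob$,
\[A_{ij,p_kp_l}\xi_i\xi_j\eta_k\eta_l\ge0\qquad\text{whenever }\xi\cdot\eta=0.\]
\item[(H2)] \textbf{First order bounds.} $\|u\|_{C^1(\Ob)}\le M$ and
$\|A\|_{C^2(\cU)}\le M$. If $x,\bar x\in\Ob$ and $|x-\bar x|\le\delta_0$, then $\cU$
contains the $\delta_0$-neighbourhood of the segment
$\{(x,u(x))\}\times[Du(x),Du(\bar x)]$.
\item[(H3)] \textbf{Barrier.} There is $\phi\in C^2(\Ob)$, which may depend on $u$, with
\[\|\phi\|_{C^1(\Ob)}\le M,\qquad D^2\phi-A_p\cdot D\phi\ge I-MW.\]
\item[(H4)] \textbf{Boundary.} Every unit tangent vector $\tau$ of $\partial\Omega$
satisfies $\max\{\cK[\tau],W[\tau]\}\ge\delta_0$.
\end{enumerate}
The data $\cD$ consist of $n,M,\delta_0,\lambda,\Lambda$ and of $\Omega,\varphi$,
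through their $C^3$ bounds and the moduli of continuity of their third derivatives.

If $A$ is defined for all $(z,p)$, then (H2) is just a $C^1$ bound. Condition (H3) is a
weak form of the barrier condition of the smooth theory \cite{TW09,JTY}.
The inequality $\cK\ge\delta_0$ is uniform $A$-convexity of $\Omega$.
Lemma~\ref{lem:barrier} shows that, for $A=A(x,p)$, an elliptic subsolution gives both
(H3) and (H4) on an arbitrary $C^3$ domain. Lemma~\ref{lem:cost} shows that the class of
\cite{JLLS} satisfies (H1)--(H4).

\subsection{Main results}

The first theorem is the basis of the other two.

\begin{theorem}[Global gradient estimate]\label{thm:1}
Assume {\rm(H1)--(H4)}. For every $0<\gamma<\lambda/\Lambda$,
\[\|u\|_{C^{1,\gamma}(\Ob)}\le C(\cD,\gamma).\]
If $f$ is continuous on $\Ob$, this holds for every $\gamma<1$, with a constant
depending also on the modulus of continuity of $f$.
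\end{theorem}

\begin{theorem}[Global Sobolev estimate]\label{thm:2}
Assume {\rm(H1)--(H4)} and $f\in C(\Ob)$. For every $1<p<\infty$,
\[\|u\|_{W^{2,p}(\Omega)}\le C,\]
where $C$ depends only on $\cD$, $p$ and the modulus of continuity of $f$.
\end{theorem}

\begin{theorem}[Global H\"older estimate]\label{thm:3}
Assume {\rm(H1)--(H4)} and $f\in C^\alpha(\Ob)$, $0<\alpha<1$. Then
\[\|u\|_{C^{2,\alpha}(\Ob)}\le C(\cD,\alpha,\|f\|_{C^\alpha(\Ob)}).\]
\end{theorem}

Theorems~\ref{thm:2} and~\ref{thm:3} contain Theorems 1.2 and 1.3 of \cite{JLLS}.
They also apply to every matrix affine in $p$, such as $\Gamma^k_{ij}(x)p_k$ for a
Riemannian metric, and to generated Jacobian equations under the weak condition,
whenever (H2)--(H4) hold. We know of no earlier estimates of this kind for a general
A3w matrix. Already for $A=0$, the $C^3$ data cannot be weakened to $C^{2,1}$ \cite{Wa}.
However, if $W[\tau]\ge\delta_0$ for all unit tangent $\tau$, our proofs need only
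$\partial\Omega,\varphi\in C^{2,\alpha}$.

Since Theorem~\ref{thm:1} requires no continuity of $f$, the right-hand side may depend
on the gradient.

\begin{corollary}\label{cor:B}
Assume {\rm(H1)--(H4)} and $f=B(x,u,Du)$. If $B$ is uniformly continuous on $\cU$, or
belongs to $C^\alpha(\cU)$, then Theorem~\ref{thm:2}, respectively Theorem~\ref{thm:3},
holds with the modulus or norm of $B$ in place of that of $f$.
\end{corollary}

We also obtain classical solvability with H\"older data. For smoother $f$ and smoother
boundary data this was proved in \cite{JTY}.

\begin{corollary}\label{cor:exist}
Let $\Omega$ be a bounded $C^3$ domain, and let $A=A(x,p)\in C^2(\Ob\times\R^n)$ satisfy
A3w. Suppose that $A\ge-\mu_0(1+|p|^2)I$ for some $\mu_0>0$, and that $A(x,0)$ has a
nonnegative eigenvalue for each $x$. Let $f\in C^\alpha(\Ob)$ be positive, and let
$\varphi\in C^3(\Ob)$ be elliptic with $\det[D^2\varphi-A(x,D\varphi)]\ge f$.
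Then \eqref{eq:problem} has a unique elliptic solution in $C^{2,\alpha}(\Ob)$.
\end{corollary}

For Theorem~\ref{thm:1}, we first bound the tangential part of $W$ from below and derive
a decay inequality for normal difference quotients. This takes the place of the
localisation theorems of \cite{Sa1,JLLS}, which we neither use nor extend.
We then maximise the gap between $u$ and its chords. This three-point maximum
principle, in which the middle point moves along the chord, was introduced by Hung, Liu
and Trudinger \cite{HLT}; the gap itself is Korevaar's concavity function \cite{Ko}.
The paper \cite{HLT} proves interior Hessian estimates for the Monge-Amp\`ere and
quadratic Hessian equations with $A=0$ and Dini data, a class of data we do not treat.
The new step here is to admit the matrix $A$. We weight the gap by the barrier, couple
translations of the chord with dilations, and restrict the translations to a hyperplane
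on which A3w controls the second order terms in $A$.

For Theorem~\ref{thm:2}, we compare $u$ on small balls with convex solutions of the
standard equation. Theorem~\ref{thm:1} shows that their sections are round up to an
arbitrarily small power of the radius. Caffarelli's interior estimate \cite{Ca} then
gives a power decay of the distribution function of $W$.

For Theorem~\ref{thm:3}, a comparison of tangential second differences shows that the
normal derivative is Lipschitz on $\partial\Omega$. A second three-point argument then
bounds the Hessian. Passing through $C^{1,\gamma}$ estimates for all $\gamma<1$ to a
boundary Hessian bound is also the plan of Lyu \cite{Lyu} for the quadratic Hessian
equation, and of Huang and Zhang \cite{HZ} for the complex Monge-Amp\`ere equation.

Section~2 contains the boundary estimates. Sections~3, 4 and~5 prove
Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}, and the corollaries are proved at the
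end of Section~5.

\medskip
\noindent{\bf AI disclosure:} This paper was written by an AI model and has not been
refereed.

\section{Preliminary boundary estimates}

In this section $f$ is only bounded between $\lambda$ and $\Lambda$. Constants $c,C$
depend on $\cD$ and on any exponents that have been fixed. Put
$\cA(x)=A(x,u(x),Du(x))$. By (H2),
\begin{equation}\label{eq:basic}
D^2u\ge-CI,\qquad |\cA(x)-\cA(\bar x)|\le C(|x-\bar x|+|Du(x)-Du(\bar x)|).
\end{equation}

\subsection{Barriers}
Fix $(x,z)$ with $x\in\Ob$, and a segment $[p,p+q]$ on which $A(x,z,\cdot)$ is defined.
Split $q$ into its components along and orthogonal to $\xi$. Taylor's formula and A3w give
\begin{equation}\label{eq:A3}
\big(A(p+q)-A(p)-A_p(p)\cdot q\big)[\xi]\ge-C|q|\,|q\cdot\xi|\,|\xi|.
\end{equation}
The barrier in the next lemma comes from \cite{JTY,JT}.

\begin{lemma}\label{lem:barrier}
Assume {\rm(H1), (H2)}. Let $\bar u\in C^2(\Ob)$ satisfy $\|\bar u\|_{C^1}\le M$ and
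$D^2\bar u-A(x,u,D\bar u)\ge\delta I$ with $\delta>0$, and let $\cU$ contain the segments
$\{(x,u(x))\}\times[Du(x),D\bar u(x)]$. Then {\rm(H3)} holds. If also $\bar u\le u$, with
equality on $\partial\Omega$, then {\rm(H4)} holds. The new constants depend only on
$n,M,\delta$.
\end{lemma}
\begin{proof}
With $q=D\bar u-Du$, \eqref{eq:A3} gives
\begin{equation}\label{eq:ubar}
\big(D^2(\bar u-u)-A_p\cdot q\big)[\xi]\ge\delta|\xi|^2-W[\xi]-C|q\cdot\xi||\xi|.
\end{equation}
For large $k$, the function $\phi=e^{k(\bar u-u)}$ therefore satisfies
$D^2\phi-A_p\cdot D\phi\ge k\phi(\frac\delta2I-W)$, and a multiple of it satisfies (H3).
In the second case, on $\partial\Omega$ we have $q=-s\nu$ with $0\le s\le C$, and
$D^2(\bar u-u)[\tau]=s\,\mathrm{II}[\tau]$. Thus \eqref{eq:ubar} gives
$W[\tau]+s\cK[\tau]\ge\delta$ for unit tangent $\tau$.
\end{proof}

\begin{lemma}\label{lem:cost}
The a priori class of \cite[Section 1.1]{JLLS} satisfies {\rm(H1)--(H4)} with uniform
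constants.
\end{lemma}
\begin{proof}
We use the notation of that paper. Let $\cU$ be given by a uniform neighbourhood of the
segments $[c_x(x,y_0),c_x(x,y_1)]$ with $y_0,y_1\in V_0$. Since $Du(\bar x)$ is within
$C|x-\bar x|$ of $c_x(x,T_u(\bar x))$, (H1) and (H2) hold. Subtract $c(\cdot,y_0)$ and
use the coordinates $q=c_y(x,y_0)$. Then $W$ and its linearisation change by a
congruence, and the new matrix is $O(|p|^2)$; see \cite[Section 2.1]{JLLS}. Hence
$\bar u=c(\cdot,y_0)+\eps|q|^2$ satisfies the first part of Lemma~\ref{lem:barrier} for a
small fixed $\eps$. For $x\in\partial\Omega$ and $y_0=T_u(x)$, the form $\cK$ becomes a
positive multiple, bounded above and below, of the second fundamental form of the
uniformly convex set $c_y(\Omega,y_0)$. This gives (H4).
\end{proof}

\subsection{Tangential nondegeneracy}
The following is the only place where third derivatives of $\partial\Omega$ and $\varphi$
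are used. The barrier is of the type used in \cite{CNS} for $A=0$; see \cite{Wa,TW08,Lyu}
for related estimates with $C^3$ data.

\begin{proposition}\label{prop:tan}
There is $\mu>0$, depending only on $\cD$, such that $W[\tau]\ge\mu$ for every unit
tangent vector $\tau$ of $\partial\Omega$.
\end{proposition}
\begin{proof}
Place the boundary point at $0$, with $\nu=e_n$. Rotate so that the tangential block of
$W(0)$ is diagonal with least entry $\sigma=W_{11}(0)$. By (H4) we may assume
$\cK[e_1]\ge\delta_0$. With $A$ and $A_p$ evaluated at $(0,u(0),Du(0))$, set
\[
X^k(y)=y_k-\tfrac12A_{p_k}[y],\qquad m(x)=u(0)+Du(0)\cdot x+\tfrac12A[x],\qquad
v=(u-m)\circ X.
\]
Then $\widehat W:=DX^TWDX=D^2v-\widehat A(y,v,Dv)$, where $\widehat A$ is bounded in $C^2$
and
\[\widehat A(0,0,p)=A(0,u(0),Du(0)+p)-A-A_p\cdot p.\]
By \eqref{eq:A3} and Taylor's formula, along the solution we have
\begin{equation}\label{eq:A11}
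\widehat A_{11}\ge-C|y|-C|v_1|,\qquad \widehat A_{11}=l(y)+O(|y|^2+|v|+|Dv|^2),
\end{equation}
where $l$ is linear with bounded coefficients. The boundary becomes a $C^3$ graph
$y_n=\rho(y')$ with $\rho(0)=0$, $D\rho(0)=0$ and $\rho_{11}(0)=\cK[e_1]\ge\delta_0$.
The trace of $v$ is a $C^3$ function of $y'$ which vanishes to first order at $0$, and
its Hessian there is the tangential block of $W(0)$.

Write $y'=(y_1,y'')$. For small $\ell>0$, let $D$ be the part near $0$ of
\[\{|y''|<\ell^{3/2},\ \rho(y')<y_n<\ell^2\}.\]
On $D$ we have $|y_1|\le C\ell$ and $|y_n|\le\ell^2$. Put $\eta=\ell+\omega(C\ell)$,
where $\omega$ is a modulus of continuity for the third derivatives of the trace.
Suppose that $\sigma\le\eta\ell$. Since $y_1^2|y''|\le y_1^4+|y''|^2$, there is a bounded
constant $c_3$ such that
\begin{equation}\label{eq:trace}
v\le c_3y_1^3+C\eta\ell y_1^2+C|y''|^2\le C\ell^3
\quad\text{on }\overline D\cap\{y_n=\rho\}.
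\end{equation}

As $\rho$ is convex in $y_1$, each point of $\overline D$ lies on a segment in
$\overline D$, parallel to $e_1$, with both ends on the graph. At an interior maximum of
$v+C_0\ell y_1^2$ on this segment we would have $|v_1|\le CC_0\ell^2$. By \eqref{eq:A11},
the second derivative there would be at least $2C_0\ell-C\ell-CC_0\ell^2$, which is
positive for $C_0$ large and $\ell$ small. Hence $v\le C\ell^3$ on $\overline D$.

Let $P=y_1^2\tilde l(y)$, with $\tilde l$ linear and $P_{11}=l$. Since
$\rho_{11}(0)\ge\delta_0$, there is a bounded $\beta$ such that
$P+\beta y_1y_n=c_3y_1^3+O(y_1^4+|y''|^2)$ on the graph. Consider
\[
\psi=P+\beta y_1y_n+C_1\big(\eta\ell y_1^2+|y''|^2+y_n^2/\ell\big)-\eta\ell y_n.
\]
For $C_1$ large, $v\le\psi$ on the graph by \eqref{eq:trace}. On the rest of $\partial D$,
$\psi\ge(C_1-C)\ell^3\ge v$. Since $\psi_n(0)<0=v_n(0)$, the function $v-\psi$ has a
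positive maximum inside $D$. At that point $|Dv|=|D\psi|\le C\ell$, $|v|\le C\ell^3$ and
$0<\widehat W\le D^2\psi-\widehat A$. By \eqref{eq:A11},
\[
\widehat W_{11}\le C\eta\ell,\qquad \widehat W_{jj}\le C\quad(1<j<n),\qquad
\widehat W_{nn}\le C/\ell.
\]
Hadamard's inequality gives $c\le\det\widehat W\le C\eta$. This is false for a small
$\ell$ depending only on $\cD$, and for that $\ell$ we conclude $\sigma>\eta\ell$.
\end{proof}

\subsection{The gradient at the boundary}
Fix a smooth vector field $V$ with $V\cdot\nu\ge\frac12$ on $\partial\Omega$. If
$\zeta(y')$ is a graph parametrisation of $\partial\Omega$, put
\[\mathcal X(y)=\zeta(y')+y_nV(\zeta(y')),\qquad w=(u-\varphi)\circ\mathcal X.\]
Then $w$ is defined on a half-cylinder of uniform size and vanishes on $\{y_n=0\}$.
We have
\begin{equation}\label{eq:chart}
D^2w=\widetilde W+E,\qquad \widetilde W=D\mathcal X^TWD\mathcal X>0,\qquad
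c\le\tilde f:=\det\widetilde W\le C.
\end{equation}
Here $|E|\le C$, so $w$ is semiconvex. For any fixed $\alpha\in(0,1)$, \eqref{eq:basic}
gives
\begin{equation}\label{eq:E}
|E(y)-E(\bar y)|\le C\big(|y-\bar y|^\alpha+|Dw(y)-Dw(\bar y)|\big).
\end{equation}
After decreasing $\mu$, Proposition~\ref{prop:tan} says that
\begin{equation}\label{eq:mu}
-E(y',0)[\tau]\ge\mu|\tau|^2\qquad\text{if }\tau_n=0.
\end{equation}
In what follows the origin may be any boundary point in the inner half of a chart.

Define $g(y')=w_n(y',0)$, $Q(y',s)=w(y',s)/s$ and $Q(y',0)=g(y')$. As functions of the
boundary point, these do not depend on the chart, so we may set
\[J(s)=\sup_{\partial\Omega}\,(Q(\cdot,s)-g)^+\le C.\]
Semiconvexity gives, for $0\le r\le d/2$,
\begin{equation}\label{eq:K}
Q(y',s)\ge g(y')-Cs,\qquad Q(y',r)\le Q(z',d)+C\big(|y'-z'|^2/d+d\big).
\end{equation}
For the second inequality, continue the segment from $(z',d)$ through $(y',r)$ to
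$\{y_n=0\}$, where $w=0$. The case $r=0$ follows by continuity.

\begin{lemma}\label{lem:grad}
For small $s$ and $|y|\le s$, we have $|Dw(y)-Dw(0)|\le C(J(4s)+s)$.
\end{lemma}
\begin{proof}
Put $\eps=J(4s)+s$ and $\tilde w=w-g(0)y_n$. For $|y'|\le2s$ and $y_n\le2s$,
\eqref{eq:K} with $d=4s$ gives $Q(y)\le g(0)+C\eps$ and $g(0)\le g(y')+C\eps$.
Thus $|\tilde w|\le C\eps s$ there. Semiconvexity on segments of length $s$ bounds the
derivatives of $\tilde w$ at $y$ in the directions $\pm e_1,\dots,\pm e_{n-1},e_n$ from
above by $C\eps$. Finally, $\tilde w_n(y)\ge g(y')-g(0)-Cs\ge-C\eps$.
\end{proof}

\begin{lemma}\label{lem:modulus}
$J(s)\to0$ as $s\to0$, at a rate depending only on $\cD$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ and suppose that $Q(0,r)\ge g(0)+\eta$. We show that $r$ is bounded below.
By \eqref{eq:K} there is $\eps=\eps(\eta)>0$ such that
\begin{equation}\label{eq:top}
Q(z',d)\ge g(0)+\eta/2\qquad\text{if }2r\le d\le\eps,\quad|z'|^2\le4\eps d.
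\end{equation}
Fix a small $\delta\le\min\{\eta/4,\mu\eps/16\}$. The function
$m(d)=\min\{g(y'):|y'|^2\le\eps d\}$ is bounded and nonincreasing. Hence one of the
numbers $d=2\cdot4^kr$, $0\le k\le C/\delta$, satisfies $m(4d)\ge m(d)-\delta$.
This $d$ is as small as we wish if $r$ is small. Let $y_*'$ attain $m(d)$. On the cylinder
$\{|y'-y_*'|^2<\eps d,\ 0<y_n<d\}$ consider
\[\psi=(m(d)+\delta)y_n-\tfrac\mu4|y'-y_*'|^2+C_*y_n^2,\]
where $C_*$ is large and depends only on $\cD$.

On the bottom, $\psi\le0=w$. On the top, $\psi\le w$ by \eqref{eq:top}, since
$m(d)\le g(0)$. On the side, $w\ge(m(d)-\delta)y_n-Cd^2$, so
$\psi-w\le2\delta d+Cd^2-\mu\eps d/4<0$. But $\psi>w$ just above $y_*=(y_*',0)$.
So $w-\psi$ has an interior minimum. There
\[|Dw-Dw(y_*)|=|D\psi-m(d)e_n|\le\delta+C\sqrt d,\]
and $|E-E(y_*)|\le\mu/4$ by \eqref{eq:E}. Also $\widetilde W\ge D^2\psi-E$. By
\eqref{eq:mu}, the last matrix has tangential block at least $\frac\mu4I$. Its mixed
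entries are bounded, and its normal entry is at least $2C_*-C$. For large $C_*$ this
contradicts $\tilde f\le C$.
\end{proof}

By the last two lemmas and \eqref{eq:E}, $E(y)\to E(0)$ uniformly as $y\to0$. Set
\begin{equation}\label{eq:v}
v=w-g(0)y_n-\tfrac12E(0)[y].
\end{equation}
Then $Dv(0)=0$, $D^2v=\widetilde W+E-E(0)$ and $\frac\mu2|y'|^2\le v(y',0)\le C|y'|^2$.

\begin{lemma}\label{lem:decay}
For each small $\theta>0$ there are $C_\theta,d_\theta>0$ with the following property.
Suppose that $d>0$, $H\ge0$, $d+H\le d_\theta$, and
\begin{equation}\label{eq:H}
(g(0)-g(y'))\,d\le\tfrac\mu8|y'|^2+H
\end{equation}
in a fixed neighbourhood of $0$. Then
$Q(0,\theta d)-g(0)\le C\theta H/d+C_\theta d$, where $C$ is independent of $\theta$.
\end{lemma}
\begin{proof}
By \eqref{eq:K} and \eqref{eq:H}, $v\ge\frac\mu4|y'|^2-H-Cd^2$ for $0\le y_n\le d$. Let
\[\psi=\theta|y'|^2+b_\theta y_n^2+dy_n,\]
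where $\theta\le\mu/8$, $b_\theta\ge1$ and $\theta^{n-1}b_\theta>\sup\tilde f$.
Then $\psi\le v$ on the bottom and the side of a cylinder $\{|y'|<R,\ 0<y_n<d\}$ with
$R^2=CH+C_\theta d^2$. If $d_\theta$ is small, $|E-E(0)|\le\theta$ on this cylinder.
At an interior minimum of $v-\psi$ we would have
$\widetilde W\ge\diag(\theta,\dots,\theta,b_\theta)$, which is impossible. Since
$v<\psi$ just above the origin, there is a point $Y=(Y',d)$ with
\[|Y'|\le R,\qquad v(Y)<\psi(Y)\le C\theta H+C_\theta d^2.\]
Write $(0,\theta d)=\theta Y+(1-\theta)Z$, where $Z=(-\theta Y'/(1-\theta),0)$.
The function $v+\theta|y|^2$ is convex on the cylinder, so
\[
v(0,\theta d)\le\theta\big(v(Y)+\theta|Y|^2\big)+C|Z|^2\le C\theta^2H+C_\theta d^2.
\]
Divide by $\theta d$ and use \eqref{eq:v}.
\end{proof}

\begin{proposition}\label{prop:bdry}
For every $0<\gamma<1$,
\begin{equation}\label{eq:bdry}
|Du(x)-Du(\zeta)|\le C|x-\zeta|^\gamma\qquad(x\in\Ob,\ \zeta\in\partial\Omega).
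\end{equation}
If $g$ is Lipschitz, this holds with $\gamma=1$ and a constant depending also on its
Lipschitz norm.
\end{proposition}
\begin{proof}
By \eqref{eq:K}, $(g(0)-g(y'))d\le dJ(Ld)+C|y'|^2/L+CLd^2$. For a large fixed $L$,
\eqref{eq:H} thus holds with $H=dJ(Ld)+Cd^2$. Lemma~\ref{lem:decay}, at every boundary
point, gives for small $d$
\[J(\theta d)\le C\theta J(Ld)+C_\theta d.\]
Choose $\theta$ with $C\theta\le\frac12(\theta/L)^\gamma$. Iteration gives
$J(s)\le Cs^\gamma$. If $g$ is Lipschitz, then \eqref{eq:H} holds with $H=Cd^2$, so
$J(s)\le Cs$. In both cases Lemma~\ref{lem:grad} completes the proof.
\end{proof}

\section{The global gradient estimate}

We carry Proposition~\ref{prop:bdry} into the interior. At an extremal triple of
collinear points, the equation at the middle point will be incompatible with the
equations at the ends.

\subsection{Chords}
Fix a small $r_0>0$. A \emph{triple} consists of three points
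\[x_1=x_0-ae,\qquad x_0,\qquad x_2=x_0+be\]
of $\Ob$, where $|e|=1$, $a,b>0$ and $r=a+b\le r_0$. The segment between them need not
lie in $\Ob$. Put $t=a/r$, $p_i=Du(x_i)$, and
\[G=(1-t)u(x_1)+tu(x_2)-u(x_0).\]
This quantity is unchanged by adding an affine function to $u$, and
$G=\frac br(u(x_1)-u(x_0))+\frac ar(u(x_2)-u(x_0))$. Nearby points of $\Ob$ are joined in
$\Ob$ by paths of comparable length. Therefore
\begin{equation}\label{eq:G}
G\le Cab/r\quad\text{always},\qquad
G\le Cab\,r^{\gamma-1}\quad\text{if some }x_i\in\partial\Omega,
\end{equation}
whenever \eqref{eq:bdry} holds with exponent $\gamma\le1$. For the second bound, subtract
the tangent plane at that $x_i$. The second bound holds for all triples if $u$ is bounded
in $C^{1,\gamma}(\Ob)$. Since $u$ has a $C^2$ extension, we also have $|G|\le C_uab$.
The constant $C_u$ is used only to see that suprema are attained.

Suppose that $G\le\Psi$, for a $C^2$ function $\Psi(x_0,a,b)$, with equality at a triple
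of interior points with $r<r_0$. As in \cite{HLT}, moving one endpoint along the line
gives
\begin{equation}\label{eq:ends}
(1-t)u_{ee}(x_1)\le(r\Psi)_{aa}/r,\qquad t\,u_{ee}(x_2)\le(r\Psi)_{bb}/r.
\end{equation}
Given $\xi\in\R^n$ and $\sigma,\tau\in\R$, we also use the variation
\begin{equation}\label{eq:var}
x_i(s)=x_i+s\xi_i\quad(i=1,2),\qquad t(s)=t+s\tau/r,
\end{equation}
where $\xi_1=\xi-\sigma ae$ and $\xi_2=\xi+\sigma be$. Put $\xi_0=\xi+\tau e$.
Then $r(s)=r(1+s\sigma)$ and $x_0(s)=x_0+s\xi_0+s^2\sigma\tau e$. At $s=0$,
\begin{equation}\label{eq:Gdd}
\begin{split}
\ddot G={}&(1-t)D^2u(x_1)[\xi_1]+tD^2u(x_2)[\xi_2]-D^2u(x_0)[\xi_0]\\
&+\frac{2\tau}r(p_2\cdot\xi_2-p_1\cdot\xi_1)-2\sigma\tau\,p_0\cdot e.
\end{split}
\end{equation}

\begin{lemma}\label{lem:det}
Let $W_0,W_1,W_2$ be positive definite, let $\Gamma>0$, and let $\Pi$ be a hyperplane
through $0$ with $e\notin\Pi$. Let $\sigma$ be a linear function of $\xi$. If
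\[(1-t)W_1[\xi_1]+tW_2[\xi_2]+\Gamma\tau^2\le W_0[\xi+\tau e]
\qquad(\xi\in\Pi,\ \tau\in\R),\]
then
\[(\det W_1)^{1-t}(\det W_2)^t\le\frac{(1-t)W_1[e]+tW_2[e]}{\Gamma}\,\det W_0.\]
\end{lemma}
\begin{proof}
Choose a basis of $\Pi$ which, together with $e$, has determinant $\pm1$. The same then
holds for its images under $\xi\mapsto\xi_i$. Let $S_i$ be the matrix of the form
$\xi\mapsto W_i[\xi_i]$ in this basis. Fischer's inequality gives
$\det W_i\le W_i[e]\det S_i$ for $i=1,2$. The hypothesis gives
$\Gamma\det((1-t)S_1+tS_2)\le\det W_0$. Now use the concavity of $\log\det$ and of $\log$.
\end{proof}

\subsection{The weighted maximum principle}
Let $\vartheta=\lambda/\Lambda$, or $\vartheta=1$ if $f$ has a prescribed modulus of
continuity. Given $0<\gamma<\vartheta$, fix $\kappa$ with
\begin{equation}\label{eq:kappa}
\tfrac12(1+\gamma)\le\kappa<1,\qquad 1+\gamma-\kappa<\vartheta,
\end{equation}
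and put
\[
\Psi_0=(ab)^\kappa r^{1+\gamma-2\kappa}=r^{1+\gamma}\big(t(1-t)\big)^\kappa
\ge ab\,r^{\gamma-1}.
\]

\begin{proposition}\label{prop:three}
Every triple satisfies $G\le C\Psi_0$.
\end{proposition}
\begin{proof}
Let $N=\sup e^{K\phi(x_0)}G/\Psi_0$, where $K$ will be fixed in terms of
$\cD,\gamma,\kappa$. Suppose that $N\to\infty$ along a sequence of solutions with the
same data. In this proof $C$ is independent of $K$, and $o(1)$ refers to $N\to\infty$
with $K$ fixed.

Since $ab/\Psi_0\to0$ as $ab\to0$, the supremum is attained. By \eqref{eq:G} and
Proposition~\ref{prop:bdry}, the maximising triple consists of interior points. Put
$\Psi=Ne^{-K\phi(x_0)}\Psi_0$, and let $h$ be the common value of $G$ and $\Psi$ at this
triple. Then $Ne^{-KM}ab\,r^{\gamma-1}\le h\le Cab/r$, so
\begin{equation}\label{eq:sizes}
r\to0,\qquad h/(ab)\to\infty,\qquad h\le Cr.
\end{equation}

\emph{Step 1: the endpoints.} Put $k=2+\gamma-2\kappa\in(0,1]$, so that
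$r\Psi_0=(ab)^\kappa r^k$. By \eqref{eq:ends},
\[
t\,u_{ee}(x_2)\le h\Big(\frac{2\kappa k}{br}-\frac{\kappa(1-\kappa)}{b^2}\Big),
\]
and the same holds for $(1-t)u_{ee}(x_1)$ with $a$ in place of $b$. If
$b\le(1-\kappa)r/4$, the right side is at most $-ch/(ab)$, contrary to \eqref{eq:basic}
and \eqref{eq:sizes}. The same applies to $a$. Hence $a,b\ge cr$ and $h/r^2\to\infty$.
Write $W_i=W(x_i)$. Adding the two bounds and using $a^{-2}+b^{-2}\ge2/(ab)$, we get
\begin{equation}\label{eq:upper}
(1-t)W_1[e]+tW_2[e]\le\big(2\kappa(1+\gamma-\kappa)+o(1)\big)\frac h{ab}.
\end{equation}

\emph{Step 2: the first variation.} Put $\chi=-KhD\phi(x_0)$ and $\bar p=p_0+\chi$.
Differentiating $G-\Psi$ in $x_1$ and $x_2$, with $t$ fixed, gives
\begin{equation}\label{eq:first}
p_1=\bar p-(1+\gamma)\frac hb\,e,\qquad p_2=\bar p+(1+\gamma)\frac ha\,e.
\end{equation}
In particular $(1-t)p_1+tp_2=\bar p$, and $p_i-\bar p$ is parallel to $e$ with length at
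most $Ch/r$.

\emph{Step 3: the second variation.} In \eqref{eq:var} take
\[\sigma=\frac K{1+\gamma}D\phi(x_0)\cdot\xi,\]
and write $j=1/a-1/b$ and $\xi_e=\xi\cdot e$. By \eqref{eq:first}, the second line of
\eqref{eq:Gdd} equals
\[2(1+\gamma)h\tau\Big(\frac{\xi_e}{ab}+j\sigma\Big)+2\sigma\tau\,\chi\cdot e.\]
Our choice of $\sigma$ gives $(\log\Psi)^{\boldsymbol\cdot}=(\kappa j-K\phi_e)\tau$, while
\[
(\log\Psi)^{\boldsymbol{\cdot\cdot}}=-KD^2\phi[\xi_0]-2K\sigma\tau\phi_e
-(1+\gamma)\sigma^2-\kappa(a^{-2}+b^{-2})\tau^2.
\]
The terms in $\sigma\tau\phi_e$ cancel in $\ddot G\le\ddot\Psi$, and we obtain
\begin{equation}\label{eq:second}
\begin{split}
&(1-t)D^2u(x_1)[\xi_1]+tD^2u(x_2)[\xi_2]
+2(1+\gamma)h\tau\Big(\frac{\xi_e}{ab}+j\sigma\Big)\\
&\qquad+(1+\gamma)h\sigma^2+\Gamma_0\tau^2\le\big(D^2u-KhD^2\phi\big)(x_0)[\xi_0].
\end{split}
\end{equation}
Here
\[
\Gamma_0=h\big(\kappa(a^{-2}+b^{-2})-(\kappa j-K\phi_e)^2\big)
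\ge(2\kappa-o(1))\frac h{ab},
\]
because $a^{-2}+b^{-2}=j^2+2/(ab)$ and $Kr\to0$. Put
$A_*=\cA(x_0)+A_p\cdot\chi$, with $A_p$ taken at $x_0$. By (H3), the right side of
\eqref{eq:second} is at most
\begin{equation}\label{eq:right}
(1+MKh)W_0[\xi_0]+A_*[\xi_0]-Kh|\xi_0|^2.
\end{equation}
We now restrict $\xi$ to the set $\Pi$ defined by the linear equation
\begin{equation}\label{eq:Pi}
(1+\gamma)h\Big(\frac{\xi_e}{ab}+j\sigma\Big)=A_*[\xi,e].
\end{equation}
For $\xi\in\Pi$, the mixed term in \eqref{eq:second} cancels the term $2\tau A_*[\xi,e]$
of $A_*[\xi_0]$, and
\begin{equation}\label{eq:xie}
|\xi_e|\le r|\sigma|+Cr^2|\xi|/h.
\end{equation}
The right side is $o(1)|\xi|$, so $\Pi$ is a hyperplane not containing $e$.

\emph{Step 4: the matrix terms.} Write $\cA_i=\cA(x_i)$ and
$A^0(p)=A(x_0,u(x_0),p)$. All segments used below lie in $\cU$, by (H2). Expand $\cA_i$
in the variables $(x,z)$ about $(x_0,u(x_0))$, keeping $p_i$ fixed. The increments
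$(x_i-x_0,u(x_i)-u(x_0))$ have size $O(r)$ and weighted mean $(0,h)$. Their coefficients
differ by $O(|p_2-p_1|)=O(h/r)$. As $r^2\le h$, it follows that
\[(1-t)\cA_1+t\cA_2=(1-t)A^0(p_1)+tA^0(p_2)+O(h).\]
Apply \eqref{eq:A3} at $\bar p$, with $q=p_i-\bar p$. The linear terms cancel by Step 2,
and $A^0(\bar p)=A_*+O(K^2h^2)=A_*+o(h)$. For $\xi\in\Pi$ we obtain
\[
\begin{split}
\big((1-t)\cA_1+t\cA_2\big)[\xi]&\ge A_*[\xi]-Ch|\xi|^2-C(h/r)^2|\xi_e||\xi|\\
&\ge A_*[\xi]-Ch|\xi|^2-Ch|\sigma||\xi|,
\end{split}
\]
where the last step uses \eqref{eq:xie} and $h\le Cr$. Moreover,
\[
(1-t)\cA_1[\xi_1]+t\cA_2[\xi_2]=\big((1-t)\cA_1+t\cA_2\big)[\xi]
+\frac{2ab}r\sigma(\cA_2-\cA_1)[\xi,e]+O(r^2\sigma^2),
\]
and $|\cA_2-\cA_1|\le Ch/r$. Since $r^2=o(h)$, Young's inequality gives
\begin{equation}\label{eq:matrix}
(1-t)\cA_1[\xi_1]+t\cA_2[\xi_2]\ge A_*[\xi]-h\sigma^2-C_1h|\xi|^2\qquad(\xi\in\Pi),
\end{equation}
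with $C_1$ independent of $K$.

\emph{Step 5: conclusion.} Fix $K=2C_1$. Since $|\xi_0|^2\ge\frac12|\xi|^2-\tau^2$,
\eqref{eq:second}--\eqref{eq:Pi} and \eqref{eq:matrix} give
\[
(1-t)W_1[\xi_1]+tW_2[\xi_2]+(\Gamma_0-C-Kh)\tau^2\le(1+MKh)W_0[\xi+\tau e]
\]
for all $\xi\in\Pi$ and $\tau\in\R$. By Lemma~\ref{lem:det} and \eqref{eq:upper},
\[\frac{f(x_1)^{1-t}f(x_2)^t}{f(x_0)}\le1+\gamma-\kappa+o(1).\]
The left side is at least $\vartheta-o(1)$, because $r\to0$. This contradicts
\eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $x\in\Omega$, $d=\dist(x,\partial\Omega)$ and $|\xi|\le\min\{d,r_0\}$. We have
\[
u(x+\xi)-u(x)-Du(x)\cdot\xi
=\sum_{k\ge0}2^k\big(u(x+2^{-k}\xi)+u(x)-2u(x+2^{-k-1}\xi)\big).
\]
This is at most $C|\xi|^{1+\gamma}$ by Proposition~\ref{prop:three}, and at least
$-C|\xi|^2$ by \eqref{eq:basic}. If $|x-\bar x|\le\frac14\min\{d,r_0\}$, we compare the
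expansions at $x$ and $\bar x$ on a ball of radius $|x-\bar x|$, and obtain
$|Du(x)-Du(\bar x)|\le C|x-\bar x|^\gamma$. If $|x-\bar x|>d/4$, the same bound follows
from \eqref{eq:bdry} at the boundary point nearest to $x$. If $|x-\bar x|>r_0/4$, it
follows from (H2).
\end{proof}

\section{The global Sobolev estimate}

Now $f$ has a prescribed modulus of continuity. We use Caffarelli's theorem in the
following form \cite{Ca}, \cite[Chapter 6]{Gu}. For each $q<\infty$ there is $\eps_q>0$
such that, if $B_1\subset S\subset B_n$ is convex and $v$ is a convex Alexandrov solution
with $v=0$ on $\partial S$ and $|\det D^2v-1|\le\eps_q$, then the $L^q$ norm of $D^2v$ on
$\{v<\frac12\min v\}$ is at most $C(n,q)$.

Fix $q\ge\max\{n,5\}$ and put $\eps=1/(2q(q+n))$ and $\gamma=1-\eps$. By
Theorem~\ref{thm:1} and \eqref{eq:basic}, $Du$ and $\cA$ are bounded in $C^\gamma(\Ob)$.

\begin{lemma}\label{lem:dist}
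Let $\rho$ be small, $r=\rho^{1-n\eps}$ and $B_r(x_0)\Subset\Omega$. For every $s>0$,
\[
|\{|W|>s\}\cap B_{\rho/2}(x_0)|\le C\rho^n\big(\rho^{1/2}+s^{-q}\rho^{-(q+n)\eps}\big).
\]
\end{lemma}
\begin{proof}
Take $x_0=0$ and put $\hat u=u-u(0)-Du(0)\cdot x-\frac12\cA(0)[x]$. In $B_r$,
\[
D^2\hat u=W+O(r^\gamma),\qquad -Cr^{2+\gamma}\le\hat u\le C|x|^{1+\gamma}.
\]
Let $v$ be the convex Alexandrov solution of $\det D^2v=f$ in $B_r$ with $v=\hat u$ on
$\partial B_r$. It is also a viscosity solution \cite[Chapter 1]{Gu}. For large $C$, the
function $\hat u+Cr^\gamma(|x|^2-r^2)$ is a convex subsolution, so it lies below $v$.
The Hessian of $\hat u-Cr^\gamma(|x|^2-r^2)$ is strictly less than $W$, so no vertical
translate of this function touches $v$ from above in $B_r$. Hence
\begin{equation}\label{eq:close}
|v-\hat u|\le Cr^{2+\gamma}\le C\rho^{3-(3n+1)\eps}.
\end{equation}

Put $h=C_0\rho^{2-\eps}$ with $C_0$ large. For small $\rho$, we have $v\le h/4$ in
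$B_\rho$ and $v\ge-h/8$ in $B_r$. The set $S=\{v<h\}\cap B_r$ is convex, and the
oscillation of $v$ on it is at most $2h$. As $f\ge\lambda$, comparison with a quadratic
on its John ellipsoid gives $|S|\le Ch^{n/2}$. Since $B_\rho\subset S$, every $x\in S$
satisfies
\[|x|\le C\rho^{1-n}|S|\le C\rho^{1-n\eps/2}<r/2.\]
Thus $v=h$ on $\partial S$. Write $S=x_*+LS'$ with $B_1\subset S'\subset B_n$. Then
$\|L^{-1}\|\le n/\rho$ and $|\det L|\le Ch^{n/2}$. For small $\rho$, Caffarelli's theorem
applies to $f(0)^{-1/n}|\det L|^{-2/n}(v(x_*+L\,\cdot)-h)$ on $S'$. As
$B_\rho\subset\{v-h<\frac12\min(v-h)\}$, it yields
\begin{equation}\label{eq:Lq}
\int_{B_\rho}|D^2v|^q\le C(h\rho^{-2})^qh^{n/2}\le C\rho^{n-(q+n)\eps}.
\end{equation}

The cofactor matrix $U=f(D^2v)^{-1}$ is divergence free, because $v\in W^{2,n}(B_\rho)$.
By \eqref{eq:Lq} and H\"older's inequality, $\int_{B_\rho}|U|\le C\rho^{n-2n\eps}$.
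Put $T=\tr((D^2v)^{-1}W)$. Since $\det W=\det D^2v$, we have $T\ge n$ almost everywhere.
Let $\eta\ge0$ be a cutoff in $B_\rho$, equal to $1$ on $B_{\rho/2}$, with
$|D^2\eta|\le C\rho^{-2}$. Two integrations by parts and \eqref{eq:close} give
\[
\begin{split}
\int\eta f(T-n)&=\int(\hat u-v)U^{ij}\eta_{ij}-\int\eta\,U^{ij}(\cA-\cA(0))_{ij}\\
&\le Cr^{2+\gamma}\rho^{-2}\int_{B_\rho}|U|\le C\rho^{n+1-(5n+1)\eps}\le C\rho^{n+1/2}.
\end{split}
\]
So $T\le n+1$ in $B_{\rho/2}$ outside a set of measure $C\rho^{n+1/2}$. Where
$T\le n+1$, we have $0<W\le(n+1)D^2v$. The lemma follows from \eqref{eq:Lq} and
Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose $q>p+1$. The points within distance $r$ of $\partial\Omega$ form a set of measure
at most $Cr\le C\rho^{1/2}$. The rest of $\Omega$ is covered by $C\rho^{-n}$ balls to which
Lemma~\ref{lem:dist} applies. For large $s$, take $\rho=s^{-2q}$. Then
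\[
|\{|W|>s\}|\le C\big(\rho^{1/2}+s^{-q}\rho^{-(q+n)\eps}\big)\le Cs^{1-q}.
\]
This bounds $W$ in $L^p(\Omega)$, and $D^2u-W$ is bounded.
\end{proof}

\section{The global H\"older estimate}

Let $f\in C^\alpha(\Ob)$. By Theorem~\ref{thm:1}, $u$ is bounded in $C^{1,\gamma}$ for
every $\gamma<1$. In particular, $E$ and $\tilde f$ in \eqref{eq:chart} are bounded in
$C^\alpha$. We prove \eqref{eq:bdry} with exponent one, then bound the Hessian, and finish
with the uniformly elliptic theory.

\subsection{Quadratic growth at the boundary}
\begin{proposition}\label{prop:lip}
The function $g$ is uniformly Lipschitz. Hence \eqref{eq:bdry} holds with $\gamma=1$.
\end{proposition}
\begin{proof}
Choose $\gamma\in(\alpha,1)$ so close to $1$ that
\[1+\beta:=\alpha+\tfrac12\gamma(1+\gamma-\alpha)>1.\]
Let $\tau$ be tangential with $t=|\tau|$ small, and put $\rho=t^{(1+\gamma-\alpha)/2}$.
Denote by a bar the mean of the translates of a function by $\pm\tau$. In the half-ball
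$B_\rho^+$,
\[
|\bar w-w|\le Ct^{1+\gamma}=Ct^\alpha\rho^2,\qquad|\bar E-E|\le Ct^\alpha,\qquad
\big(\det\overline{\widetilde W}\big)^{1/n}\ge\tilde f^{1/n}-Ct^\alpha,
\]
the last by concavity of $\det^{1/n}$. The function $v$ in \eqref{eq:v} satisfies
$v\ge\frac\mu2|y'|^2-C\rho^\gamma y_n$ there. Put $C_1=4/\mu$, fix $C_2\ge1$ with
$C_2^{1/n}>C_1\sup\tilde f^{1/n}+1$, and let
\[\psi=|y'|^2+C_2y_n^2-C_1v-C_3\rho^\gamma y_n.\]
For large $C_3$ and small $t$, we have in $B_\rho^+$
\[
\psi\le-|y|^2,\qquad D^2\psi\ge\diag(1,\dots,1,C_2)+\tfrac12I-C_1\widetilde W.
\]
Let $k=C_4t^\alpha$ with $C_4$ large. Then $F=\bar w-w+k\psi$ is nonpositive on
$\partial B_\rho^+$. At an interior maximum of $F$ we would have
\[\overline{\widetilde W}+k\diag(1,\dots,1,C_2)\le(1+C_1k)\widetilde W.\]
Minkowski's determinant inequality would give
$kC_2^{1/n}-Ct^\alpha\le C_1k\tilde f^{1/n}$, contrary to the choice of $C_2$ and $C_4$.
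Hence $F\le0$. Since $F(0)=0$, we get $F_n(0)\le0$, that is,
\[g(\tau)+g(-\tau)-2g(0)\le Ck\rho^\gamma=Ct^{1+\beta}.\]
This holds at every base point in the inner half of the chart. Therefore
\[
\frac{g(y'+\tau)-g(y')}{t}\ge\frac{g(y'+2\tau)-g(y')}{2t}-Ct^\beta.
\]
Doubling $\tau$ until it has a fixed length gives $g(y'+\tau)-g(y')\ge-Ct$. Exchanging
the two points gives the Lipschitz bound, and Proposition~\ref{prop:bdry} applies.
\end{proof}

\subsection{The Hessian bound}
The next argument is the unweighted three-point principle; compare \cite{HLT}.
Theorem~\ref{thm:1} forces the extremal chord to be so short that $\cA$ can be frozen
along it.

\begin{proposition}\label{prop:C2}
$\sup_\Omega|D^2u|\le C$.
\end{proposition}
\begin{proof}
Let $S$ be the supremum of the operator norm of $D^2u$, and suppose that $S$ is large.
By \eqref{eq:basic} and the equation, $S=\sup u_{ee}$ and $W\ge cS^{1-n}I$.
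Put $\alpha'=\min\{\alpha,\frac12\}$ and $\beta=\alpha'/8$. For $0<\eta\le\beta$, let
$\psi(s)=s^{1-\eta}-s^{1+\beta}$. If $r_0$ is small in terms of $\beta$, then for
$0<s\le r_0^2$,
\[
\psi\ge s/2,\qquad\tfrac14s^{-\eta}\le\psi'\le s^{-\eta},\qquad
-\psi''\ge\beta s^{\beta-1}.
\]
Let $N=\sup G/\psi(ab)$. Since $\sup G/(ab)\ge S/2$, we can choose $\eta$ so that
$N\ge S/4$. No constant below depends on $\eta$. The supremum is attained, because
$ab/\psi(ab)\to0$ as $ab\to0$. By \eqref{eq:G} and Proposition~\ref{prop:lip}, the
maximising triple is interior and $r<r_0$.

Theorem~\ref{thm:1} with $\gamma=1-1/(2n)$ gives $G\le Cab\,r^{\gamma-1}$, so
$S\le Cr^{-1/(2n)}$. Thus $r$ is small and $S^{n-1}r^\gamma\le Cr^{1/2}$. The matrices
$W_i=D^2u(x_i)-\cA(x_0)$ differ from $W(x_i)$ by $O(r^\gamma)$. They are therefore
positive definite, and
\begin{equation}\label{eq:frozen}
\det W_0=f(x_0),\qquad\det W_i\ge(1-Cr^{\alpha'})f(x_0)\quad(i=1,2).
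\end{equation}

Put $\Gamma_0=2N\psi'(ab)\ge S/8$ and $\Gamma=\Gamma_0-\cA(x_0)[e]\in
[\Gamma_0/2,2\Gamma_0]$. We take $\Psi=N\psi(ab)$, where $ab=t(1-t)|x_2-x_1|^2$. The first
variation in $x_1,x_2$ gives $p_2-p_1=\Gamma_0re$. Along \eqref{eq:var} with $\sigma=0$,
\[\ddot\Psi=N\big((b-a)^2\psi''-2\psi'\big)\tau^2\le-\Gamma_0\tau^2.\]
Let $\Pi=\{\xi:\Gamma_0\,\xi\cdot e=\cA(x_0)[\xi,e]\}$, which does not contain $e$.
By \eqref{eq:Gdd},
\[(1-t)W_1[\xi]+tW_2[\xi]+\Gamma\tau^2\le W_0[\xi+\tau e]\qquad(\xi\in\Pi,\ \tau\in\R).\]
On the other hand, \eqref{eq:ends} gives
$(1-t)W_1[e]+tW_2[e]\le\Gamma+N(a^2+b^2)\psi''$.
Lemma~\ref{lem:det} and \eqref{eq:frozen} now imply
\[
Cr^{\alpha'}\ge\frac{r^2|\psi''|}{8\psi'}\ge\frac\beta8\,r^2(ab)^{\beta+\eta-1}
\ge\frac\beta8\,r^{4\beta}=\frac\beta8\,r^{\alpha'/2}.
\]
So $r\ge c$, and $S\le Cr^{-1/(2n)}\le C$.
\end{proof}

\subsection{The global bound and its consequences}
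We use the Evans--Krylov theory with H\"older coefficients in the following form
\cite{Saf}, \cite[Chapter 8]{CC}, \cite{SS}. Let $F(R,y)$ be concave and uniformly
elliptic in $R$, with $|F(0,y)|\le C$ and $|F(R,y)-F(R,\bar y)|\le C|y-\bar y|^\alpha$.
Let $w$ be a bounded solution of $F(D^2w,y)=0$ in a ball, or in a half-ball with $w=0$ on
the flat part. Then $w$ has a $C^{2,\beta}$ bound in a smaller ball or half-ball, for
some $\beta\in(0,\alpha)$ depending only on $n,\alpha$ and the ellipticity constants.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Proposition~\ref{prop:C2} and the equation, $cI\le\widetilde W\le CI$ in a boundary
chart. The infimum of the tangent affine functions of $\log\det$ over this set of
matrices is a concave, uniformly elliptic extension of $\log\det$. The result just quoted
therefore applies to $\log\det(D^2w-E)=\log\tilde f$, and bounds $w$ in $C^{2,\beta}$.

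It remains to raise the exponent. For tangential $\tau$, put
$\delta_\tau w=w(\cdot+\tau)-w$. This function vanishes on the flat boundary and solves
\[
b^{ij}(\delta_\tau w)_{ij}=\delta_\tau\log\tilde f+b^{ij}\delta_\tau E_{ij},\qquad
(b^{ij})=\int_0^1(\widetilde W+s\,\delta_\tau\widetilde W)^{-1}ds.
\]
The coefficients are bounded in $C^\beta$, and the right side has $C^\beta$ norm at most
$C|\tau|^{\alpha-\beta}$. The linear Schauder estimate \cite[Chapter 6]{GT} gives
$\|\delta_\tau D^2w\|_{C^\beta}\le C|\tau|^{\alpha-\beta}$ in a smaller half-ball. Thus
$|\delta_\tau\delta_\tau D^2w|\le C|\tau|^\alpha$. As $\alpha<1$, dyadic summation gives
$|\delta_\tau D^2w|\le C|\tau|^\alpha$. For $i<n$ and any $k$, it follows that
\[
\begin{split}
\delta_{se_n}w_{ki}&=s^{-1}\delta_{se_n}\delta_{se_i}w_k+O(s^\alpha)\\
&=s^{-1}\int_0^s\delta_{se_i}w_{kn}(\cdot+\sigma e_n)\,d\sigma+O(s^\alpha)=O(s^\alpha).
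\end{split}
\]
So all second derivatives other than $w_{nn}$ are bounded in $C^\alpha$, and the equation
gives the same for $w_{nn}$. In an interior ball the argument applies to $u$, with $\tau$
arbitrary. A finite covering completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Theorem~\ref{thm:1} bounds $Du$ in $C^\gamma$ for $\gamma=\lambda/(2\Lambda)$. Hence $f$
has a controlled modulus of continuity, and Theorem~\ref{thm:2} applies. If
$B\in C^\alpha$, then $f$ is bounded in $C^{\alpha\gamma}$, and Theorem~\ref{thm:3} bounds
$D^2u$. So $f$ is bounded in $C^\alpha$, and Theorem~\ref{thm:3} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
We use the method of continuity in $C^{2,\alpha}(\Ob)$, with right-hand sides
$sf+(1-s)\det[D^2\varphi-A(x,D\varphi)]$, starting from $u=\varphi$ at $s=0$. The
linearised operator has no zeroth order term. This gives openness, uniqueness and the
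inequality $u\ge\varphi$.

The $C^1$ bound is obtained as in \cite{JTY}. At an interior maximum of $u$ we would have
$A(x,0)<0$, so $u\le\max_{\partial\Omega}\varphi$. Next, $\Delta e^{n\mu_0u}\ge-C$.
Comparison with the solution of the corresponding Poisson problem, together with
$u\ge\varphi$, bounds $Du$ on $\partial\Omega$. At an interior maximum of
$e^{2\mu_0u}|Du|$, the second derivative of $u$ in the direction of $Du$ equals
$-2\mu_0|Du|^2$. Ellipticity then gives $|Du|\le1$ there.

Thus (H2) holds along the path, after a $C^2$ extension of $A$. Lemma~\ref{lem:barrier}
with $\bar u=\varphi$ gives (H3) and (H4), and Theorem~\ref{thm:3} gives closedness.
\end{proof}

\end{document}
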